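# A short proof of a stronger bound for equi-isoclinic subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h(k)$ be the real dimension of the space of Hermitian $k\times k$ matrices over $\mathbb F\in\{\mathbb R,\mathbb C\}$. Iverson and O. proved that $\mathbb F^d$ contains at most $h(d)-3h(r)+3$ equi-isoclinic subspaces of dimension $r\le d/2$. We prove the stronger bound $h(d-r+1)-h(r)+1$ in a few lines, using the fact that a subspace of codimension $r-1$ meets every $r$-dimensional subspace. We also obtain their formula for the dimension of the third corner matrix space from a single identity. Finally, we shorten their proof of attainment when $d=2r$, and settle the real case that they left open.

## 1. Introduction

Let $W_1,\dots,W_n$, with $n\ge2$, be $r$-dimensional subspaces of $\mathbb F^d$ with orthogonal projections $P_1,\dots,P_n$. They are **equi-isoclinic** with parameter $\alpha\in[0,1)$ if
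$$\|P_ix\|=\alpha\|x\|\qquad\text{for all }x\in W_j,\ i\ne j.$$
Equivalently, $P_jP_iP_j=\alpha^2P_j$ for $i\neq j$. Since $\alpha<1$, any two of the subspaces meet trivially, so $d\ge 2r$. The family is **tight** if $\sum_iP_i$ is a multiple of $I$.

Throughout, "Hermitian" means symmetric when $\mathbb F=\mathbb R$. Thus $h(k)=k(k+1)/2$ over $\mathbb R$ and $h(k)=k^2$ over $\mathbb C$.

### Previous results

Gerzon's argument [9] gives $n\le h(d)$. Lemmens and Seidel [10] improved this to $n\le h(d)-h(r)+1$; see [3] for the complex case. The best general bound I know of is that of Iverson and O. They define the *corner matrix spaces*
$$\mathcal K_j=\{M=M^*: P_iMP_i\in\mathbb RP_i\ \text{ for all } i\le j\}$$
and prove, for $n\ge3$, that
$$n\le\dim\mathcal K_3=h(d)-3h(r)+3 \tag{1}$$
[5, Theorems 5.1 and 5.8].

Their proof, the only one I know of, first puts the family into a block normal form. It then parametrizes $\mathcal K_1$ and $\mathcal K_2$ and shows that a linear map on $\mathcal K_2$ is onto. That last step needs a case split on $\alpha$, eigenvalue arguments showing that two matrices are invertible, and an explicit solution of a matrix equation.

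### What is new

The main result is a simpler proof of a stronger bound.

**Theorem 1.** *Every equi-isoclinic family satisfies*
$$n\ \le\ h(d-r+1)-h(r)+1\ \le\ h(d)-3h(r)+3 .$$
*The second inequality is strict unless $r=1$ or $(\mathbb F,d,r)=(\mathbb R,4,2)$.*

The whole proof is in Section 2, and it uses only basic linear algebra. It does not need the spaces $\mathcal K_j$. To recover the rest of (1), Section 3 gives a new short proof of the following result of [5].

**Theorem 2.** *Every equi-isoclinic family satisfies $n\le\dim\mathcal K_j$ for all $j\le n$, and*
$$\dim\mathcal K_j=h(d)-j\,h(r)+j\qquad\text{for } j\le\min(3,n).$$

The remaining sections are not needed for (1). They treat the other main results of [5]. Write $r=2^kq$ with $q$ odd, and $k=4b+c$ with $0\le c\le3$. The Radon–Hurwitz numbers are $\rho_{\mathbb R}(r)=8b+2^c$ and $\rho_{\mathbb C}(r)=2k+2$. When $d=2r$, the largest possible $n$ is known to be $\rho_{\mathbb F}(r)+2$ [3, 10].

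**Theorem 3.** *Consider tight equi-isoclinic families with $d=2r$ and $n=\rho_{\mathbb F}(r)+2$.*

* (a) *Over $\mathbb C$, for every $r$, some such family has $\dim\mathcal K_n=n$.*
* (b) *Over either field, if $r$ is a power of $2$, every such family has $\dim\mathcal K_n=n$.*
* (c) *Over $\mathbb R$, some such family has $\dim\mathcal K_n=n$ if and only if $q=1$ or $k\equiv2,3\pmod4$.*

Parts (a) and (b) are [5, Theorem 6.6], and Section 4 gives shorter proofs of them. Part (c) answers the question at the end of [5]. To my knowledge, the first inequality of Theorem 1 and Theorem 3(c) are new.

## 2. Proof of Theorem 1

Choose any subspace $V\supseteq W_1$ of dimension $d-r+1$. This is possible because $d\ge2r$. Since $\dim V+\dim W_j>d$, there is a unit vector $x_j\in V\cap W_j$ for each $j$. On $V$, consider the Hermitian forms
$$f_i(x)=\|P_ix\|^2-\alpha^2\|x\|^2,\qquad i=2,\dots,n.$$
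They satisfy $f_i(x_j)=(1-\alpha^2)\delta_{ij}$, so they are linearly independent. They also all vanish on $W_1$. In a basis of $V$ extending a basis of $W_1$, their matrices are therefore Hermitian of order $d-r+1$, with a zero $r\times r$ corner. Hence
$$n-1\le h(d-r+1)-h(r),$$
which is the first inequality.

In the second inequality, the right side minus the left side equals
$$\tfrac12(r-1)(2d-3r-2)\ \text{ over }\mathbb R,\qquad (r-1)(2d-3r-1)\ \text{ over }\mathbb C .$$
This is zero when $r=1$. When $r\ge2$ we have $2d-3r\ge r\ge2$, so it is positive except at $(\mathbb F,d,r)=(\mathbb R,4,2)$, where it is zero. ∎

**Remarks.** For $r=1$ this is the standard polynomial proof of Gerzon's bound, as in Koornwinder [8]. The zero corner is the saving found by Lemmens and Seidel [10]. The new step is the restriction to $V$.

For $d=mr$ with $m$ fixed, Theorem 1 lowers the coefficient of $r^2$ in the bound from $m^2-3$ to $m^2-2m$ over $\mathbb C$. Both numbers are halved over $\mathbb R$. For $d=2r$ the bound becomes linear: $n\le r+2$ over $\mathbb R$ and $n\le2r+2$ over $\mathbb C$. It is sharp in the following cases.

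| $(\mathbb F,d,r)$ | Lemmens–Seidel | Iverson–O. | Theorem 1 | True maximum |
|---|---|---|---|---|
| $(\mathbb R,4,2)$ | 8 | 4 | 4 | 4 |
| $(\mathbb C,4,2)$ | 13 | 7 | 6 | 6 |
| $(\mathbb R,8,4)$ | 27 | 9 | 6 | 6 |
| $(\mathbb R,16,8)$ | 101 | 31 | 10 | 10 |

## 3. Proof of Theorem 2

Send $M\in\mathcal K_n$ to the vector $(c_i)\in\mathbb R^n$ defined by $P_iMP_i=c_iP_i$. This linear map is onto, since it sends $P_j-\alpha^2I$ to $(1-\alpha^2)e_j$. Therefore
$$\dim\mathcal K_n=n+\dim\mathcal N,\qquad \mathcal N:=\{M=M^*:P_iMP_i=0\text{ for all }i\}. \tag{2}$$
In particular, $n\le\dim\mathcal K_n\le\dim\mathcal K_j$.

Now give the Hermitian matrices the inner product $\operatorname{tr}(AB)$, and put
$$\mathcal T_i=\{A=A^*: A=P_iAP_i,\ \operatorname{tr}A=0\},\qquad \dim\mathcal T_i=h(r)-1.$$
For $A\in\mathcal T_i$ we have $\operatorname{tr}(AM)=\operatorname{tr}(A\,P_iMP_i)$. A Hermitian operator on $W_i$ is orthogonal to all traceless ones exactly when it is scalar. Hence
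$$\mathcal K_j=(\mathcal T_1+\dots+\mathcal T_j)^\perp ,$$
and it remains to show that this sum is direct for $j\le3$.

Let $A_i\in\mathcal T_i$. We have $(I-P_i)A_i=A_i(I-P_i)=0$, and $P_1(I-P_i)P_1=(1-\alpha^2)P_1$ for $i\ne1$. So
$$P_1(I-P_2)\,(A_1+A_2+A_3)\,(I-P_3)P_1=(1-\alpha^2)^2A_1 .$$
Thus $A_1+A_2+A_3=0$ forces $A_1=0$, and by symmetry $A_2=A_3=0$. For $j=2$, use $P_1(I-P_2)(A_1+A_2)=(1-\alpha^2)A_1$ in the same way. ∎

The directness of this sum is a Hermitian analogue of the independence of Veronese images proved by Kantor and Shult [7].

## 4. Proof of Theorem 3

A **Clifford system** of length $m$ is a list of pairwise anticommuting Hermitian matrices $\gamma_1,\dots,\gamma_m$ with $\gamma_i^2=I$. The link between such systems and isoclinic subspaces of half dimension is classical [10, 12, 13].

As in [5], we use the Radon–Hurwitz theorem [1, 4, 11]. It says that $\rho_{\mathbb F}(s)$ is the largest number of unitaries $C_i\in\mathbb F^{s\times s}$ with $C_i^*C_j+C_j^*C_i=0$ for $i\ne j$. We need it in the following form.

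> **(RH)** For $m\ge2$, a nonzero space over $\mathbb F$ carries a Clifford system of length $m$ if and only if its dimension is $2s$ with $m\le\rho_{\mathbb F}(s)+1$.

The two forms are equivalent because each $\gamma_i$ with $i<m$ swaps the eigenspaces of $\gamma_m$. In an orthonormal eigenbasis it therefore has the shape $\left(\begin{smallmatrix}0&C_i^*\\ C_i&0\end{smallmatrix}\right)$.

For any equi-isoclinic family and $i\neq j$, let $\Pi_{ij}$ be the orthogonal projection onto $W_i+W_j$. Then
$$(P_i-P_j)^2=(1-\alpha^2)\Pi_{ij}. \tag{3}$$
Indeed, expanding gives $(P_i-P_j)^2P_i=(1-\alpha^2)P_i$, and likewise for $P_j$. Both sides of (3) vanish on $(W_i+W_j)^\perp$.

**Lemma 4.** *Let $d=2r$ and $n\ge3$. For a tight equi-isoclinic family, let $\mathcal S$ be the real span of the reflections $R_i=2P_i-I$.*

* (i) *$\mathcal S$ is spanned by a Clifford system of length $n-1$. Every Clifford system of length $n-1$ on $\mathbb F^{2r}$ arises in this way.*
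* (ii) *$\mathcal N$ consists of the Hermitian matrices that anticommute with every element of $\mathcal S$.*

*Proof.* Tightness says that $\sum_iR_i=0$.

(i) Here $\Pi_{ij}=I$, so (3) gives $R_iR_j+R_jR_i=2(2\alpha^2-1)I$ for $i\neq j$. Also $R_i^2=I$. Hence $XY+YX=2\langle X,Y\rangle I$ for all $X,Y\in\mathcal S$, where $\langle X,Y\rangle=\operatorname{tr}(XY)/d$. So any orthonormal basis of $\mathcal S$ is a Clifford system. The $R_i$ are equiangular unit vectors with sum zero, so they form a regular simplex and $\dim\mathcal S=n-1$.

Conversely, in the real span of a Clifford system of length $n-1$, take unit vectors $R_1,\dots,R_n$ forming a regular simplex centred at $0$. Then $R_i^2=I$. Also $\operatorname{tr}R_i=0$, since each generator is conjugate to its negative. So the $P_i=(I+R_i)/2$ are rank-$r$ orthogonal projections with sum $\frac n2I$. Multiplying $R_iR_j+R_jR_i=-\frac2{n-1}I$ by $P_i$ on both sides gives $P_iP_jP_i=\frac{n-2}{2n-2}P_i$.

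(ii) Let $M$ be Hermitian. With respect to $W_i\oplus W_i^\perp$, write
$$M=\begin{pmatrix}A_i&B_i\\B_i^*&D_i\end{pmatrix},\qquad R_i=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.$$
Then $M\in\mathcal N$ means that all $A_i$ vanish. Anticommuting with $\mathcal S$ means that all $A_i$ and all $D_i$ vanish. These conditions are equivalent because
$$0=\sum_i\operatorname{tr}(R_iM^2)=\sum_i\operatorname{tr}A_i^2-\sum_i\operatorname{tr}D_i^2 .\qquad∎$$

Call a Clifford system **saturated** if no nonzero Hermitian matrix anticommutes with all its members. Put $m=n-1=\rho_{\mathbb F}(r)+1$. By (2) and Lemma 4, $\dim\mathcal K_n=n$ holds exactly when the corresponding system of length $m$ is saturated.

Note that *a system of odd length whose product is scalar is saturated*. A matrix that anticommutes with every member also anticommutes with this nonzero scalar, so it is zero.

**Proof of (a).** Let $X,Y,Z$ be the Pauli matrices, a Clifford system on $\mathbb C^2$ with $ZXY=\mathrm iI$. Start from the one-term system $(I_q)$ and apply the standard doubling
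$$(\gamma_1,\dots,\gamma_t)\mapsto(\gamma_1\otimes Z,\dots,\gamma_t\otimes Z,\ I\otimes X,\ I\otimes Y)$$
$k+1$ times. The length stays odd and the product stays scalar. The result is a saturated system of length $2k+3=m$ on $\mathbb C^{2r}$. ∎

**Proof of (b).** Suppose a Hermitian $M\ne0$ anticommutes with $\gamma_1,\dots,\gamma_m$, and let $\lambda\neq0$ be an eigenvalue of $M$. Since $M^2$ commutes with $M$ and with each $\gamma_i$, all these matrices preserve $E=\ker(M^2-\lambda^2I)$. On $E$, the list $\gamma_1,\dots,\gamma_m,M/\lambda$ is a Clifford system.

By (RH), $\dim E=2s$ with $s\le r$ and $\rho_{\mathbb F}(s)>\rho_{\mathbb F}(r)$. This is impossible when $r$ is a power of $2$, because $\rho_{\mathbb F}(s)$ is an increasing function of the exponent of $2$ in $s$. ∎

**Proof of (c).** By (RH), there is a Clifford system $\sigma_1,\dots,\sigma_m$ on $\mathbb R^{2^{k+1}}$. It is saturated by (b), which settles the case $q=1$. Now let $q>1$. Note that transposition multiplies a product of $t$ distinct generators by $(-1)^{t(t-1)/2}$.

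If $k\equiv2,3\pmod4$, then $m\equiv1\pmod 4$. Replacing $\sigma_m$ by $\sigma_1\cdots\sigma_{m-1}$ gives a Clifford system with product $I$. Tensoring it with $I_q$ gives a saturated system on $\mathbb R^{2r}$.

If $k\equiv0,1\pmod4$, then $m\equiv2,3\pmod4$. In any real system of length $m$, every nonempty product of distinct generators then has trace zero. Indeed, such a product anticommutes with some generator unless it is the full product and $m$ is odd, and in that case it is skew-symmetric.

Two real systems of length $m$ on the same space are therefore orthogonal representations, with the same character, of the finite group
$$\langle z,g_1,\dots,g_m: z\text{ central},\ z^2=g_i^2=1,\ g_ig_j=zg_jg_i\ (i\ne j)\rangle .$$
Hence they are orthogonally conjugate. In particular, every system of length $m$ on $\mathbb R^{2r}$ is conjugate to $(\sigma_i\otimes I_q)$, and some orthogonal $K$ satisfies $K\sigma_iK^{\mathsf T}=-\sigma_i$ for all $i$.

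The symmetric matrix $K+K^{\mathsf T}$ anticommutes with the saturated system $(\sigma_i)$, so it is zero. Take any nonzero skew-symmetric $A\in\mathbb R^{q\times q}$. Then $K\otimes A$ is nonzero and symmetric, and it anticommutes with every $\sigma_i\otimes I_q$. So no system of length $m$ on $\mathbb R^{2r}$ is saturated. ∎

The doubling in (a) is the Jordan–Wigner construction [6]. The use of characters of this finite group also goes back to [6], and to Eckmann [2].

## 5. The other two results of Iverson and O.

For completeness, here are direct proofs of the core statements of [5, Theorems 3.1 and 4.2]. The ideas are those of [5], with the block Gershgorin theorem and the normal form removed.

**The coherence bound.** *Let $W_1,\dots,W_n$ be arbitrary $r$-dimensional subspaces of $\mathbb F^d$ with $1<d/r<n$. Let $\mu$ be the maximum of $|\langle v,w\rangle|$ over unit vectors $v\in W_i$ and $w\in W_j$ with $i\ne j$. Then $\mu\ge1/\lfloor d/r\rfloor$.*

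*Proof.* Put $t=\lfloor d/r\rfloor$. Since $t+1\le n$ and $(t+1)r>d$, there is a nontrivial relation $w_1+\dots+w_{t+1}=0$ with $w_j\in W_j$. If $w_i$ is a longest term, then $\|w_i\|^2=-\sum_{j\ne i}\langle w_i,w_j\rangle\le t\mu\|w_i\|^2$. ∎

**Dimension $2r+1$.** *If $r$ is even and $\alpha\in(0,1)\setminus\{\frac12\}$, then every equi-isoclinic family in $\mathbb R^{2r+1}$ lies in the hyperplane $H=W_1+W_2$.*

*Proof.* Suppose $W_j\not\subseteq H$, so that $W_j\cap H$ has odd dimension $r-1$. The operator $U=\alpha^{-3}P_jP_1P_2$ on $W_j$ is orthogonal. By (3), on $W_j$ we have
$$(1-\alpha^2)P_j(I-\Pi_{12})P_j=(1-3\alpha^2)I+\alpha^3(U+U^{-1}).$$
The left side has kernel $W_j\cap H$, and the right side commutes with $U$. So $U$ preserves this odd-dimensional space and has an eigenvalue $\pm1$ on it. This gives $1-3\alpha^2\pm2\alpha^3=0$, that is, $(1\mp\alpha)^2(1\pm2\alpha)=0$. This contradicts the assumption on $\alpha$. ∎
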